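\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lam}{\lambda}
\newcommand{\dg}{\dagger}
\newcommand{\pa}{\partial}
\newcommand{\Af}{\mathbb A}
\newcommand{\fAf}{\widehat{\mathbb A}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
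\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\yd}{\langle y\rangle^{\dagger}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Relative Rigid Cohomology and the Cartan--Serre Method]
{Relative Rigid Cohomology and the Cartan--Serre Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shiho's theorem that relative rigid cohomology with
potentially semistable coefficients, and hence with coefficients in an
overconvergent $F$-isocrystal, is an overconvergent isocrystal over a dense open
subset of the base. Coherence comes from a compactness argument for tubes in
projective space, and no logarithmic or crystalline cohomology is used. The
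conclusion is obtained for all triples over the open subset.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a complete discrete valuation ring whose fraction field $K$ has
characteristic $0$ and whose residue field $k$ is perfect of characteristic
$p>0$. Berthelot \cite{Be1} predicted that relative rigid cohomology of a proper
smooth morphism of $k$-varieties is an overconvergent isocrystal on the base. For
an arbitrary morphism this can hold only after the base is shrunk. Shiho
\cite{Sh3} formulated and proved such a generic statement, and our aim is to give
a simpler proof of it.

Let $f:(X,\ol X)\to(Y,\ol Y)$ be a morphism of pairs and $\cE$ an overconvergent
isocrystal on $(X,\ol X)/K$. For a triple $\fZ=(Z,\ol Z,\cZ)$ over $(Y,\ol Y)$ we
abbreviate the relative rigid cohomology sheaf on $\tube{\ol Z}_{\cZ}$ to
$$
R^q(\fZ):=R^qf_{(X\times_YZ,\,\ol X\times_{\ol Y}\ol Z)/\cZ,\,\mathrm{rig}*}\cE .
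$$
Given an open $U\subseteq Y$, we say that \emph{$R^q$ is an isocrystal on
$(U,\ol Y)$} if $R^q(\fZ)$ is a coherent $j^\dg\cO$-module for every triple $\fZ$
over $(U,\ol Y)$, and the base change map $u^*R^q(\fZ)\to R^q(\fZ')$ is bijective
for every morphism $u:\fZ'\to\fZ$ of such triples. The $R^q(\fZ)$ are then the
realizations of an overconvergent isocrystal. The statement conjectured and
proved in \cite[0.1, 0.3]{Sh3} is the following.

\begin{conj}[Shiho]\label{conj}
Suppose that $\ol X\to\ol Y$ is proper and that $\cE$ is an overconvergent
$F$-isocrystal. One can find a dense open $U\subseteq Y$ and a category $\cC$ of
triples over $(U,\ol Y)$ with the following property. For each $q$ there is a
unique overconvergent isocrystal $\cF$ on $(U,\ol Y)/K$ whose realization on any
$\fZ\in\cC$ with $\cZ$ smooth around $Z$ is $R^q(\fZ)$, functorially in $\fZ$,
with Taylor isomorphism
$$
p_2^*R^q(\fZ)\overset{\sim}{\lra}R^q(Z,\ol Z,\cZ\times_V\cZ)
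\overset{\sim}{\longleftarrow}p_1^*R^q(\fZ).
$$
Moreover $\cF$ inherits a Frobenius structure from $\cE$.
\end{conj}

\begin{rem}
\begin{enumerate}
\item The statements printed in \cite{Sh3} choose $U$ before $\cE$, whereas the
proof there chooses $U$ after an alteration on which $\cE$ becomes semistable. We
follow the proof. With the printed order of quantifiers, the precise statements
\cite[5.1, 5.3]{Sh3} fail (Example \ref{example}).
\item In \cite{Sh3}, $\cC$ consists of certain smooth triples over an alteration
of $\ol Y$. The variant with all triples is raised in \cite[0.2]{Sh3} but not
proved there.
\end{enumerate}
\end{rem}

We prove the following; Theorem \ref{mainthm} and Corollary \ref{frob} are the
precise versions.

\begin{thm}\label{mainthm0}
Conjecture \ref{conj} holds with $\cC$ the category of all triples over
$(U,\ol Y)$. In fact every $R^q$ is an isocrystal on $(U,\ol Y)$. Apart from the
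assertion on Frobenius, it suffices that $\cE$ be potentially semistable.
\end{thm}

As in \cite{Sh3}, Kedlaya's semistable reduction theorem serves only to show that
$F$-isocrystals are potentially semistable, and the reduction to a good geometric
situation uses alterations and proper hypercoverings. The difference lies in the
source of coherence. Shiho obtains it from log crystalline cohomology and carries
it to rigid cohomology through log convergent, log analytic and log rigid
cohomology, building on \cite{Sh1} and \cite{Sh2}. This requires a log smooth
model of $f$ over the boundary of the base, and hence de Jong's theorems on
families of curves, an invariance theorem for log blow-ups, and effective descent
of isocrystals. We need none of these. We alter only the generic fiber and allow
$f$ to be arbitrarily singular over $\ol Y\setminus U$.

Later work has concentrated on proper smooth morphisms; see \cite{La1} for a
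survey. Ertl and Vezzani \cite{EV} proved Berthelot's conjecture for constant
coefficients using motives. Qin \cite{Q} proved it with coefficients using
analytic stacks, and reports an independent proof by D'Addezio. Qin also reproves
the finiteness of absolute rigid cohomology of smooth varieties by solid
functional analysis. For non-proper morphisms over a general base we know of no
proof of Conjecture \ref{conj} other than Shiho's.

Here is the idea. Suppose that $X$ is the complement of a relative simple normal
crossing divisor $D$ in a smooth projective $Y$-scheme. In projective space over
the tube of the base, consider the points at distance at most $\eta$ from $\ol X$
and at least $\rho$ from $\ol D$. Over $\tube{Y}$, changing $\eta$ or $\rho$
locally changes only the radii of some discs and annuli, and this does not affect
overconvergent de Rham cohomology. On the other hand, restriction from a larger
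such set to a smaller one is a compact operator. The two facts together force
finiteness. The homotopies which prove the first fact are linear over the base,
so they still apply slightly beyond $\tube{Y}$, and this gives overconvergence.

Several ingredients are borrowed. The compactness argument is that of
Cartan--Serre \cite{CS} and Kiehl \cite{Ki}. Functional analysis was applied to
the finiteness of rigid cohomology of curves by Crew \cite{Cr}. Overconvergent de
Rham cohomology of tubes is studied by Grosse-Kl\"onne \cite{GK}, germs of tubes
by Le Stum \cite{LS2}, and cohomology depending on a radius by Shiho \cite{Sh2}.
The analysis near $D$ is modeled on Baldassarri--Chiarellotto \cite{BC} and
Kedlaya \cite[\S3]{Ke1}. The principle that coherence implies base change is
Tsuzuki's \cite{T1}, and deducing Frobenius invariance from descent follows
\cite{La2}. We prove the forms of these ideas that we use.

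Section 1 puts the pull-back of a log isocrystal to a family of discs in normal
form. Section 2 proves a finiteness criterion over an overconvergent base.
Section 3 applies it to the tubes described above. Section 4 constructs the
hypercovering, and Section 5 deduces the main theorem.

\section*{Convention}

\noindent(1) We fix a uniformizer $\pi$ of $V$ and normalize $|p|=1/p$. A
\emph{pair} $(X,\ol X)$ is an open immersion of separated $k$-schemes of finite
type. A \emph{triple} $(X,\ol X,\cX)$ has in addition a closed immersion of
$\ol X$ into a separated $p$-adic formal $V$-scheme of finite type. No smoothness
is imposed, and the triple is \emph{affine} if $\cX$ is. A morphism
$(X',\ol X')\to(X,\ol X)$ is a \emph{proper covering} if $\ol X'\to\ol X$ is
proper, $X'$ is the inverse image of $X$, and $X'\to X$ is surjective. Frobenius
structures refer to a fixed lift $\sigma:V\to V$ of a power of the Frobenius of
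$k$.

\smallskip\noindent(2) Radii lie in $p^{\mathbb Q}\cup\{0\}$. For a closed
interval $I$, $\Delta(I)$ is the disc or annulus $\{|t|\in I\}$. A \emph{domain}
in a separated rigid space is a quasi-compact admissible open subset. We regard
it as a compact subset of the Berkovich space. A \emph{neighborhood} of a domain
$T$ is a domain whose Berkovich interior contains $T$. We often use the following
consequence of compactness: if a decreasing filtered family of domains has
intersection $T$, then any neighborhood of $T$ is a neighborhood of some member
of the family.

A strict neighborhood of $\tube{X}$ contains a neighborhood of each domain in
$\tube{X}$. For a domain $T\subseteq\tube{\ol X}$ one has
$H^q(T,j^\dg\cG)=\varinjlim H^q(N,\cG)$, where $N$ runs over the neighborhoods of
$T\cap\tube{X}$ in $T$ (\cite[1.2, 2.1]{Be2}).

\smallskip\noindent(3) We use the foundations of rigid cohomology as in
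\cite{Be2}, \cite{LS1} and \cite[\S10]{CT}. An overconvergent isocrystal on
$(Y,\ol Y)/K$ is a family of coherent $j^\dg\cO$-modules on the triples over
$(Y,\ol Y)$, compatible with pull-back. If $\ol Y$ is embedded in a smooth $\cY$,
it amounts to one such module on $\tube{\ol Y}_{\cY}$ with a Taylor isomorphism
satisfying the cocycle condition. This module has a connection, so it is locally
free. Every triple over $(Y,\ol Y)$ maps locally to a smooth one of this kind, so
all realizations are locally free and exact. Relative rigid cohomology over $\cZ$
is computed by the relative de Rham complex of any embedding that is smooth over
$\cZ$, and in general by Zariski descent. It depends only on the underlying
reduced pairs.

\smallskip\noindent(4) Besides Theorem \ref{ssr}, we cite four general theorems.
\begin{enumerate}
\item[(A)] \emph{Strong fibration theorem} (\cite[1.3.5]{Be2}). A morphism of
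triples $(X,\ol X,\cX')\to(X,\ol X,\cX)$ which is the identity on pairs and
\'etale around $X$ identifies the two tubes of $X$, and a strict neighborhood of
one with a strict neighborhood of the other.
\item[(B)] \emph{Proper descent} (\cite{T2}). Let
$(X^{(\bullet)},\ol X^{(\bullet)})\to(X,\ol X)$ be a hypercovering for proper
coverings, and let $R^t_{(s)}(\fZ)$ be the relative rigid cohomology of the
pull-back of $\cE$ to its $s$-th term. There is a spectral sequence
$E_1^{s,t}=R^t_{(s)}(\fZ)\Rightarrow R^{s+t}(\fZ)$, functorial in $\fZ$.
\item[(C)] \emph{Alterations} (\cite[4.1, 4.2]{dJ}). Given an integral projective
variety over a perfect field and a proper closed subset, there is a surjection
from a smooth projective variety under which the inverse image of the subset is
the support of a simple normal crossing divisor.
\item[(D)] \emph{Weak completions are noetherian} (\cite{F}). For a Banach space
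$M$, let $M\yd$ be the space of series $\sum_{\nu\ge0}m_\nu y^\nu$ with
$\|m_\nu\|=O(\mu^\nu)$ for some $\mu<1$. If $A$ is a $K$-affinoid algebra, then
$A\yd$ is noetherian.
\end{enumerate}

\section{Log-$\nabla$-modules on families of discs}

This section extracts from semistability the one local property that we need.

Let $\ol X'$ be smooth over $k$, let $D'$ be a simple normal crossing divisor on
it, and put $X'=\ol X'\setminus D'$. A \emph{chart} is a smooth affine formal
scheme $\cU$ lifting an open subset $\cU_k\subseteq\ol X'$, with \'etale
coordinates $z_1,\dots,z_n$ such that $D'\cap\cU_k=\{z_1\cdots z_n=0\}$. Some
$z_i$ may be units. Let $\ol\cE$ be a locally free log convergent isocrystal on
$(\ol X',D')$ with nilpotent residues, and $j^\dg\ol\cE$ its restriction to an
overconvergent isocrystal on $(X',\ol X')$. By the definitions
(\cite[\S6.4]{Ke1}), $\ol X'$ is covered by charts with the following properties.
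\begin{enumerate}
\item[(L1)] $\ol\cE$ gives a vector bundle $E'$ on $\cU_K$ with an integrable log
connection, and $j^\dg E'$ is the realization of $j^\dg\ol\cE$. The operator
$\vartheta_i=\nabla(z_i\pa/\pa z_i)$ is nilpotent on $E'/z_iE'$.
\item[(L2)] The log tube of the diagonal is
$\cU_K\times\{|v_i-1|<1\ (1\le i\le n)\}$. Its projections $p_1,p_2$ to $\cU_K$
agree on $v=1$ and satisfy $p_2^*z_i=v_i\,p_1^*z_i$. There is a horizontal
isomorphism $\epsilon:p_2^*E'\to p_1^*E'$ which is the identity on $v=1$.
\end{enumerate}

\begin{defn}
Let $S$ be an affinoid, $E$ a vector bundle on $S\times\Delta(I)$, and $\theta$
an operator on $E$ satisfying the Leibniz rule for $t\pa_t$. We call $(E,\theta)$
unipotent if it is isomorphic to $(E_0\otimes\cO,\ \theta_0+t\pa_t)$ for a vector
bundle $E_0$ on $S$ with a nilpotent endomorphism $\theta_0$. We call it constant
if one can take $\theta_0=0$.
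\end{defn}

The next proposition is a form of Dwork's trick; compare \cite[3.6.2]{Ke1}.

\begin{prop}\label{dwork}
Let $S$ be an affinoid and $a:S\times\Delta([0,\gamma])\to\cU_K$ a morphism with
$a^*z_i=w_it^{n_i}$, where $w_i$ is a unit and $n_i\ge0$. Then $E=a^*E'$, with
$\theta=\nabla(t\pa_t)$, is unipotent on $S\times\Delta([0,\beta])$ for all
$0<\beta<\gamma$.
\end{prop}

\begin{proof}
For a section $m$ of $E'$ we have
$\theta(a^*m)=\sum_i(n_i+t\pa_tw_i/w_i)\,a^*(\vartheta_im)$. The endomorphism
$\theta_0$ of $E_0=E/tE$ induced by $\theta$ is therefore
$\sum_{n_i>0}n_ia^*\vartheta_i$, a sum of commuting nilpotent endomorphisms. Say
$\theta_0^e=0$ with $e\geq 1$. Then
\begin{equation}\label{shift}
(\theta-i)^e\,t^iE\subseteq t^{i+1}E\qquad(i\ge0).
\end{equation}
Write $E$ as a direct summand of a free module, and let $\|\cdot\|_\beta$ and
$\|\cdot\|_\gamma$ be the resulting Gauss norms. We first show that every global
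section $m$ of $E$ satisfies
\begin{equation}\label{mahler}
\Big\|\binom{\theta}{\nu}m\Big\|_\gamma\,\xi^\nu\lra0
\qquad\text{for all }0<\xi<1 .
\end{equation}
On $S\times\Delta([0,\gamma])\times\{|v-1|\le\xi\}$ put $\mu(s,t,v)=(s,vt)$ and
$v_i=v^{n_i}w_i(s,vt)/w_i(s,t)$. A unit $w$ on a closed disc satisfies
$|w(t)/w(0)-1|<1$, so $|v_i-1|<1$ everywhere. The morphisms $a\circ\mu$ and
$p_2\circ(a,(v_i))$ have the same coordinates $z_i$ and agree on $v=1$. They are
equal, because the coordinates are \'etale and discs are connected. Thus
$\epsilon$ identifies $\mu^*m$ with a convergent series $\sum c_\nu(v-1)^\nu$ of
sections of $E$, compatibly with $v\pa_v$. Now $v\pa_v(\mu^*m)=\mu^*(\theta m)$
and $\binom{v\pa_v}{\nu}=v^\nu\pa_v^\nu/\nu!$. Setting $v=1$ gives
$c_\nu=\binom{\theta}{\nu}m$, which proves \eqref{mahler}.

For $\nu\ge1$ put $P_\nu(x)=\prod_{i=1}^\nu(1-x/i)^e=\pm\binom{x-1}{\nu}^e$. Let
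$\Pi_\nu$ be the product of $P_\nu$ with the Taylor polynomial of degree $e-1$ of
$1/P_\nu$ at $0$. Then $\Pi_\nu\equiv1\bmod x^e$, and $\Pi_{\nu+1}-\Pi_\nu$ is
divisible by $\prod_{i=0}^\nu(x-i)^e$. Since $|1/i|\le\nu$ for $1\le i\le\nu$, we
have $|\Pi_\nu|\le\nu^e$ on $\mathbb Z$. Hence $\Pi_\nu$ is a linear combination
of the $\binom xi$, $i<e(\nu+1)$, with coefficients of absolute value at most
$\nu^e$. By \eqref{shift}, $(\Pi_{\nu+1}-\Pi_\nu)(\theta)m$ is divisible by
$t^{\nu+1}$, so \eqref{mahler} gives
$$
\|(\Pi_{\nu+1}-\Pi_\nu)(\theta)m\|_\beta
=O\big(\nu^e\,\xi^{-e\nu}(\beta/\gamma)^{\nu}\big).
$$
Taking $\xi^e>\beta/\gamma$, we see that $\Pi m=\lim\Pi_\nu(\theta)m$ exists on
$S\times\Delta([0,\beta])$.

The map $\Pi$ is $\cO(S)$-linear, commutes with $\theta$, and is the identity
modulo $t$. It kills multiples of $t$, because
$P_\nu(\theta)tE\subseteq t^{\nu+1}E$. So it induces a morphism
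$(E_0\otimes\cO,\theta_0+t\pa_t)\to(E,\theta)$ which is invertible along $t=0$.
On the disc over a point of $S$, its determinant is a nonzero solution of a first
order linear differential equation with no singularity outside $t=0$. The
determinant therefore vanishes nowhere.
\end{proof}

We close the section by recalling the class of coefficients.

\begin{defn}
Let $\varphi:(X',\ol X')\to(X,\ol X)$ be a proper covering with $(X',\ol X')$ as
above. An overconvergent isocrystal $\cE$ on $(X,\ol X)/K$ is
$\varphi$-semistable if $\varphi^*\cE\cong j^\dg\ol\cE$ for some $\ol\cE$ as
above. It is potentially semistable if it is $\varphi$-semistable for some
$\varphi$.
\end{defn}

Shiho also asks that $\varphi$ be generically \'etale, which we do not need.

\begin{thm}[Kedlaya \cite{Ke2}]\label{ssr}
Every overconvergent $F$-isocrystal on a pair is potentially semistable.
\end{thm}

\section{A finiteness criterion for de Rham cohomology}

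In this section we fix an affinoid $W=\Sp A$ and $g\in A$ with $|g|\le1$ on $W$.
For a rigid space $N$ over $W$ and $0\le\lam\le1$, let $N_\lam$ be the part of $N$
where $|g|\ge\lam$. Put
$$
A_\lam=\cO(W_\lam),\qquad A^\dg=\varinjlim_{\lam<1}A_\lam=A\yd/(1-gy).
$$
The ring $A^\dg$ is noetherian by (D).

Let $P$ be a quasi-compact separated rigid space over $W$ and $T\subseteq P$ a
domain. Assume that on some neighborhood of $T$ the space $P$ is smooth over $W$
and carries a vector bundle $E$ with an integrable connection relative to $W$. We
write $H^q(N)=H^q(N,E\otimes\Omega^\bullet_{P/W})$ and
$$
H^q_\dg(T)=\varinjlim_NH^q(N),
$$
where $N$ runs over the neighborhoods of $T$.

We also need to record that a shrinking of $N$ works for all $\lam$ at once. So
let $\HH^q(T)$ be the inductive system $N\mapsto(H^q(N_\lam))_{0\le\lam<1}$,
viewed as an ind-object of the category of families of vector spaces. Such
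ind-objects form an abelian category. A system is zero in it exactly when each of
its terms is killed by some transition map.

\begin{defn}
An inclusion of domains $T\subseteq T'$ is a uniform equivalence if
$\HH^q(T')\to\HH^q(T)$ is an isomorphism for all $q$.
\end{defn}

This notion depends only on the germ of $(P,E)$ along $T'$ and has the two out of
three property. Taking $\lam=0$ shows that a uniform equivalence induces
isomorphisms on $H^q_\dg$.

\begin{lem}\label{formal}
\begin{enumerate}
\item If $S\subseteq S'$, $T\subseteq T'$ and $S\cap T\subseteq S'\cap T'$ are
uniform equivalences, so is $S\cup T\subseteq S'\cup T'$.
\item Let $P$ be covered by finitely many domains. Suppose that for each
intersection $P'$ of one or more of them, $T\cap P'\subseteq T'\cap P'$ is a
uniform equivalence in the ambient space $P'$. Then $T\subseteq T'$ is a uniform
equivalence.
\item If $T$ is the intersection of a decreasing sequence of domains $T^i$, and
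each $T^i\subseteq T'$ is a uniform equivalence, so is $T\subseteq T'$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, the unions (resp.\ intersections) of a neighborhood of $S$ and a
neighborhood of $T$ are cofinal among the neighborhoods of $S\cup T$ (resp.\
$S\cap T$). So (1) follows from the Mayer--Vietoris sequence and the five lemma.
Similarly, the traces on $P'$ of neighborhoods of $T$ are cofinal among the
neighborhoods of $T\cap P'$ in $P'$, and (2) follows from the \v Cech spectral
sequence. In (3), compactness gives $\HH^q(T)=\varinjlim_i\HH^q(T^i)$.
\end{proof}

\begin{lem}\label{poincare}
Let $P=Q\times\Delta([0,1])$ with $Q$ an affinoid over $W$, and let
$S\subseteq Q$ be a Laurent domain near which $Q$ is smooth over $W$. Let
$J\subseteq I\subset[0,1)$ be closed intervals with positive right endpoints.
Assume one of the following, for $\theta=\nabla(t\pa_t)$ on some product
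neighborhood of $S\times\Delta(I)$:
\begin{enumerate}
\item $0\in J$ and $(E,\theta)$ is constant;
\item $0\notin I$ and $(E,\theta)$ is unipotent.
\end{enumerate}
Then $S\times\Delta(J)\subseteq S\times\Delta(I)$ is a uniform equivalence.
\end{lem}

\begin{proof}
We may use neighborhoods $S'\times\Delta(J')\subseteq S'\times\Delta(I')$ with
$S'$ affinoid, so that cohomology is computed by global sections. Filter the de
Rham complex by the degree of forms coming from $S'$. Up to shift, the graded
pieces over $S'_\lam$ are two-term complexes with differential
$$
\sum_\nu m_\nu t^\nu\longmapsto\sum_\nu(\nu+\theta_0)m_\nu\,t^\nu\,\frac{dt}t,
\qquad m_\nu\in\Gamma(S'_\lam,E_0\otimes\Omega^i_{Q/W}).
$$
Restriction from $I'$ to $J'$ is injective on these complexes, and the terms with
$\nu=0$ vanish in its cokernel. For $\nu\ne0$ the operator $\nu+\theta_0$ is
invertible, and the norm of its inverse grows at most polynomially in $\nu$.
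Termwise inversion therefore converges as soon as the nonzero endpoints of $I'$
and $J'$ are moved inward by any amount. It gives a null-homotopy of the
corresponding transition map between the cokernels, for every $\lam$. So the
cohomology of the cokernels is zero as an ind-object.
\end{proof}

For affinoids $N\subseteq N'$ over $W$, recall that $N$ is \emph{relatively
compact} in $N'$ over $W$ if there is a surjection
$A\langle u_1,\dots,u_m\rangle\to\cO(N')$ with $|u_i|<1$ on $N$. This relation is
stable under base change and under intersection inside $P$ (\cite[9.6.2]{BGR}).
For domains we write $T\Subset T'$ if $T'$ is a neighborhood of $T$ and $T$ is a
finite union of affinoids, each relatively compact over $W$ in an affinoid domain
of $T'$. Here is the Cartan--Serre--Kiehl argument in the form that we need.

\begin{lem}\label{cs}
Let $T^0\subseteq T^1\Subset T^2$ be domains on which $E$ is defined. If
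$H^q(T^1)$ and $H^q(T^2)$ have the same image in $H^q(T^0)$, then this image is a
finite $A$-module.
\end{lem}

\begin{proof}
Let $A^+\subset A$ be the image of the unit ball of a Tate algebra surjecting
onto $A$. It is noetherian and $\pi$-adically complete. A \emph{lattice} in a
Banach $A$-module will mean an open bounded $A^+$-submodule.

Cover $T^1$ by affinoids as in the definition of $\Subset$. We may replace $T^2$
by the union of their enlargements. Choose a finite affinoid covering of $T^0$
refining that of $T^1$. The \v Cech--de Rham complexes of the three coverings are
complexes of Banach $A$-modules, with restriction maps $C_2\to C_1\to C_0$. The
monomials in the $u_i$ tend to zero on the smaller affinoids. Hence any lattice
of $C_2^q$ has finitely generated image in the quotient of $C_1^q$ by any lattice.

Let $Z_i\subseteq C_i^q$ be the cocycles, and consider the Banach module
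$$
B=\{(z,c)\in Z_1\times C_0^{q-1}\ :\ z|_{T^0}=dc\}
$$
with its projection $b:B\to Z_1$. The image in question is $Z_1/b(B)$, and the
hypothesis says that $Z_2\oplus B\to Z_1$ is surjective. Let $\Lambda_1$ be the
intersection of $Z_1$ with a lattice of $C_1^q$. By the open mapping theorem,
there are lattices $\Lambda_2\subset Z_2$ and $\Lambda_B\subset B$ with
$\Lambda_1\subseteq\Lambda_2|_{T^1}+b(\Lambda_B)$. As $A^+$ is noetherian, the
image of $\Lambda_2$ in $Z_1/\pi\Lambda_1$ is finitely generated. So
$$
\Lambda_1\subseteq F+b(\Lambda_B)+\pi\Lambda_1
$$
for a finite $A^+$-module $F\subset Z_1$. Iterating and summing the resulting
series gives $\Lambda_1\subseteq F+b(\Lambda_B)$. Thus $F$ generates $Z_1/b(B)$
over $A$.
\end{proof}

\begin{prop}\label{criterion}
Let $T^0\Subset T^1\Subset T^2\Subset T^3\Subset T^4$ be domains, with $E$
defined on a neighborhood of $T^4_1$. If the inclusions
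$T^i_1\subseteq T^{i+1}_1$ are uniform equivalences, then $H^q_\dg(T^0_1)$ is a
finite $A^\dg$-module for all $q$.
\end{prop}

\begin{proof}
For $\lam<1$, $T^{i+1}_\lam$ is a neighborhood of $T^i_1$. Conversely, any
neighborhood of $T^i_1$ contains $T^i_\lam$ for $\lam$ close to $1$.

\emph{Step 1: finiteness over one $A_\lam$.} Let $i\in\{1,2\}$, and let
$\lam_0<1$ be close to $1$. The map $\HH^q(T^{i+2}_1)\to\HH^q(T^i_1)$ has zero
cokernel. Apply this to the neighborhood $T^{i+1}_{\lam_0}$ of $T^i_1$. We obtain
a smaller neighborhood $N$ of $T^i_1$ and a neighborhood $N'\supseteq N$ of
$T^{i+2}_1$ such that, for \emph{every} $\lam\in[\lam_0,1)$, the image of
$H^q(T^{i+1}_\lam)$ in $H^q(N_\lam)$ lies in the image of $H^q(N'_\lam)$. Now take
$\lam$ so close to $1$ that $N\supseteq T^i_\lam$ and
$N'\supseteq T^{i+2}_\lam$. Then $H^q(T^{i+1}_\lam)$ and $H^q(T^{i+2}_\lam)$ have
the same image in $H^q(T^i_\lam)$. Only finitely many $q$ occur. So by Lemma
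\ref{cs} over $W_\lam$, we can fix $\lam<1$ such that both maps
$$
H^q(T^3_\lam)\lra H^q(T^2_\lam)\lra H^q(T^1_\lam)
$$
have finitely generated image over $A_\lam$, for all $q$.

\emph{Step 2: passage to $A^\dg$.} Let $C_3\to C_2\to C_1$ be the \v Cech--de
Rham complexes of compatible finite affinoid coverings of the $T^i_\lam$. Fix $q$
and $i\in\{1,2\}$, and choose cocycles $z_1,\dots,z_m\in C_i^q$ whose classes
generate the image of $H^q(C_{i+1})$. The restriction of a cocycle
$z\in C_{i+1}^q$ can be written $\sum a_jz_j+dc$. By the open mapping theorem,
$a_j$ and $c$ can be chosen with norms bounded by a constant times $\|z\|$.
Applying this to each coefficient of a series in $y$, we find that the $z_j$
generate the image of
\begin{equation}\label{ymap}
H^q(C_{i+1}\yd)\lra H^q(C_i\yd)
\end{equation}
over the noetherian ring $A_\lam\yd$.

For an affinoid $N$ over $W$, $N_\mu$ is the closed subspace $gy=1$ of
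$N\times\{|y|\le1/\mu\}$. Also $1-gy$ is injective on power series. So the
cokernel of $1-gy$ on $C_i\yd$ computes
$L^q_i=\varinjlim_{\mu<1}H^q(T^i_\mu)$, and we have exact sequences
$$
H^q(C_i\yd)\lra L_i^q\lra H^{q+1}(C_i\yd).
$$
Let $M$ be the image of $L_3^q$ in $L_2^q$, and $M'$ the kernel of
$M\to H^{q+1}(C_2\yd)$. Then $M/M'$ is finitely generated, by \eqref{ymap} for
$i=2$ in degree $q+1$. The module $M'$ comes from $H^q(C_2\yd)$, so its image in
$L_1^q$ is finitely generated, by \eqref{ymap} for $i=1$. Hence $L_3^q\to L_1^q$
has finitely generated image over $A_\lam\yd$, which acts through $A^\dg$.
Finally, the isomorphism $H^q_\dg(T^3_1)\to H^q_\dg(T^0_1)$ factors through
$L_3^q\to L_1^q$.
\end{proof}

\section{Overconvergence in the normal crossing case}

We now treat the complement of a relative normal crossing divisor in a smooth
projective family. Let $(X',\ol X')$, $D'$ and $\ol\cE$ be as in Section 1.

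\begin{defn}\label{good}
A pair $(X,\ol X)$ over $(Y,\ol Y)$, equipped with a morphism
$\phi:(X,\ol X)\to(X',\ol X')$, is good if the following hold.
\begin{enumerate}
\item $\ol X$ is a closed subscheme of some $\PP^d_{\ol Y}$.
\item $X^c:=\ol X\times_{\ol Y}Y$ is smooth over $Y$, and $X$ is the complement
in $X^c$ of a relative simple normal crossing divisor $\bigcup_{j=1}^rD_j$ with
each $D_j$ smooth over $Y$.
\item Locally on $X^c$, the pull-back of an equation of any component of $D'$ is
a unit times a monomial in equations of the $D_j$.
\end{enumerate}
\end{defn}

No regularity is required over $\ol Y\setminus Y$. Good pairs are stable under
finite disjoint unions and under arbitrary base change of $(Y,\ol Y)$.

\begin{thm}\label{ncthm}
If $(X,\ol X)$ is good and $\cE=\phi^*j^\dg\ol\cE$, then every $R^q$ is an
isocrystal on $(Y,\ol Y)$.
\end{thm}

We first set up the tubes. Let $\ol D_j$ be the closure of $D_j$ in $\ol X$. Fix
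an affine triple $\fZ=(Z,\ol Z,\cZ)$ over $(Y,\ol Y)$, and keep the names $X$,
$X^c$, $\ol X$, $D_j$, $\ol D_j$ for the base changes to $(Z,\ol Z)$.

Call an affinoid domain $W\subseteq\tube{\ol Z}$ \emph{principal} if
$W\cap\tube{Z}=W_1$ for some $g$ as in Section 2. Then
$\Gamma(W,j^\dg\cO)=A^\dg$. Affinoid subdomains of principal affinoids are
principal. If $Z=\ol Z\cap\bigcup\{g_i\neq0\}$ with $g_i\in\cO(\cZ)$, then $\pi$
and the $g_i$ generate a rational covering of any affinoid in $\tube{\ol Z}$ by
principal ones. So it is enough to work over principal affinoids.

Fix such a $W$, and put $\cP=\widehat\PP^d_{\cZ}$ and $P=\PP^d_W\subseteq\cP_K$.
Choose $\delta<1$ bounding on $W$ all functions in the ideal of $\ol Z$ in $\cZ$.
Lift to $\cO(\cZ)$ finitely many homogeneous equations of $\ol X$ in
$\PP^d_{\ol Z}$. Let $\ell_0(x)$ be the maximum of their absolute values at
$x\in P$, for homogeneous coordinates of maximal absolute value $1$. Define
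$\ell_j$ in the same way from $\ol D_j$. For $\delta<\eta<\rho\le1$ put
$$
T(\eta,\rho)=\{x\in P\ :\ \ell_0(x)\le\eta,\ \ \ell_j(x)\ge\rho\ \ (1\le j\le r)\}.
$$
Then $T(\eta,\rho)_1\subseteq\tube{X^c}$ and
$T(\eta,1)_1=\tube{X}\cap\{\ell_0\le\eta\}$.

Choose one of the $d+1$ standard unit polydiscs of $P$ and, for each $j$, one
equation of $\ol D_j$, required to have absolute value at least $\rho$. Together
with $\ell_0\le\eta$ this defines a Laurent domain in the polydisc. These domains
form the \emph{standard covering} of $T(\eta,\rho)$. Relaxing all their defining
inequalities slightly, including those of the polydisc, shows that
\begin{equation}\label{relcpt}
T(\eta,\rho)\Subset T(\eta',\rho')\qquad(\eta<\eta'<\rho'<\rho).
\end{equation}

The realization of $\cE$ on $\cP$ comes from a vector bundle $E$ with an
integrable relative connection on a strict neighborhood of $\tube{X}$. For given
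$\eta$, it is defined near $T(\eta,1)_1$, and hence near $T(\eta,\rho)_1$ for
$\rho$ close to $1$.

\begin{prop}\label{radii}
For each $\eta_0\in(\delta,1)$ there is $\rho_0\in(\eta_0,1)$ such that
$T(\eta,\rho)_1\subseteq T(\eta',\rho')_1$ is a uniform equivalence whenever
$\delta<\eta\le\eta'\le\eta_0$ and $\rho_0\le\rho'\le\rho\le1$.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} By Lemma \ref{formal}(2) we may replace $P$ by
$P\cap\cP'_K$, where $\cP'$ is an affine open subset of a standard affine space in
$\cP$ such that $\phi$ maps $\ol X\cap\cP'$ into a chart $\cU$ satisfying (L1) and
(L2). Cover $X^c\cap\cP'$ by finitely many sets
$X_h=\ol X\cap\cP'\cap\{h\ne0\}$, with $h\in\cO(\cP')$, for each of which there are
$x_1,\dots,x_d\in\cO(\cP')$ and $c\le l\le d$ as follows.
\begin{itemize}
\item Around $X_h$, the $x_i$ are \'etale coordinates of $\cP'$ over $\cZ$, and
$X^c$ is defined in $\PP^d_Z$ by $x_1=\dots=x_c=0$.
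\item Up to empty divisors, the $D_j\cap X_h$ are the zero loci of
$x_{c+1},\dots,x_l$.
\item On $X_h$ we have $\phi^*z_i=b_i\prod_{c<j\le l}x_j^{n_{ij}}$, with
$b_i\in\cO(\cP')[1/h]$ invertible on $X_h$.
\end{itemize}
Such data exist near every point, by Definition \ref{good} and clearing
denominators, and they persist on intersections. By Lemma \ref{formal}(1) we may
intersect all our domains with one $\tube{X_h}$. There are finitely many cases,
and we take the largest of the resulting $\rho_0$.

Comparing generators of ideals, we have
$\max(\ell_0,\delta)=\max(|x_1|,\dots,|x_c|,\delta)$ on $P\cap\tube{X_h}$. The
same holds for $\ell_j$ with the equation of $D_j$ added on the right. Since
$\delta<\eta<\rho$, the set $T(\eta,\rho)_1\cap\tube{X_h}$ is the case
$\eta_i=\eta$, $\rho_j=\rho$ of
$$
\Sigma=\{x\in P\cap\tube{X_h}\ :\ |x_i|\le\eta_i\ (i\le c),\ \
|x_j|\ge\rho_j\ (c<j\le l)\}.
$$
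Here we allow any $\eta_i\in(\delta,\eta_0]$ and $\rho_j\in[\rho_0,1]$. The set
$\Sigma$ is a Laurent domain in $P\cap\cP'_K$, as the condition
$x\in\tube{X_h}$ can be replaced by $\ell_0\le\eta_0$, $|h|\ge1$. We shall move
one radius at a time.

\emph{Step 2: a product decomposition.} Let $t=x_m$ with $m\le l$, and let
$\cQ\subseteq\cP'$ be the locus $t=0$. Map $\cP'$ to $\fAf^d_{\cZ}$ by the $x_i$.
Map $\cQ\times\fAf^1$ to $\fAf^d_{\cZ}$ by the $x_i$ for $i\ne m$ and by the
coordinate of $\fAf^1$ in place $m$. The pair $(X_h\cap\cQ,\ol X\cap\cQ)$ embeds
diagonally in the fiber product of these two maps, and both projections are
\'etale around $X_h\cap\cQ$. Applying (A) to both gives an isomorphism
$$
\tube{X_h}_{\cP'}\cap\{|t|<1\}\ \cong\ \tube{X_h\cap\cQ}_{\cQ}\times\{|t|<1\}
$$
over $\cZ_K$. It extends to strict neighborhoods and preserves the $x_i$ and
specialization. Let $\Sigma(I)$ be obtained from $\Sigma$ by replacing the
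condition on $t$ with $|t|\in I$. For a closed interval $I\subset[0,1)$, we have
identified $\Sigma(I)$, together with its germ, with $S\times\Delta(I)$. Here $S$
is a Laurent domain in $Q=P\cap\cQ_K$, independent of $I$, near which $Q$ is
smooth over $W$.

\emph{Step 3: moving $\eta$.} Suppose that $m\le c$ and all $\rho_j=1$, so that
$\Sigma\subseteq\tube{X}$. The inclusion of $\Sigma$ in $\cP_K$ and its projection
to $S\subset\cP_K$ have the same specialization. The Taylor isomorphism therefore
identifies the two pull-backs of $E$, with their connections, on a neighborhood
of $\Sigma$. So $(E,\theta)$ is constant there, and by Lemma \ref{poincare}(1)
decreasing $\eta_m$ is a uniform equivalence. This proves the proposition for
$\rho=\rho'=1$.

\emph{Step 4: moving $\rho$.} We first lift $\phi$ by a monomial map. Embed
$\ol X\cap\cP'$ in $\cP'\times\cU$ and in $\cP'\times\fAf^n$ by the graphs of
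$\phi$ and of $(\phi^*z_i)$. By (A), with empty boundary, the two tubes are
isomorphic. The functions $b_i\prod x_j^{n_{ij}}$ define a section of the second
tube over $\tube{X_h}$. Lying in that tube is an open condition, so the section
extends to a Berkovich open set containing $\tube{X_h}$. On this open set we
obtain a morphism $a$ to $\cU_K$ which specializes to $\phi$ and satisfies
$$
a^*z_i=b_i\prod_{c<j\le l}x_j^{n_{ij}} .
$$
The realization of $\cE$ on the triple
$(X\cap X_h,\ol X\cap\cP',\cP'\times\cU)$ is the pull-back of both $E$ and $E'$.
Restricting along $(\mathrm{id},a)$ gives a horizontal isomorphism $E\cong a^*E'$
near $T(\eta_0,1)_1\cap\tube{X_h}$. Choose $\rho_0$ so close to $1$ that it is
defined near $T(\eta_0,\rho_0)_1\cap\tube{X_h}$.

Now let $c<m\le l$ and $\rho_0\le\alpha<\beta<\gamma<1$. If $S'$ is a small
affinoid neighborhood of $S$, then $a$ is defined on
$S'\times\Delta([0,\gamma])$, and the $b_i$ and the $x_j$ with $c<j\le l$,
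$j\ne m$, are units there. By Proposition \ref{dwork}, $(E,\theta)$ is unipotent
near $S\times\Delta([\alpha,\beta])$. By Lemma \ref{poincare}(2),
$\Sigma([\beta,\beta])\subseteq\Sigma([\alpha,\beta])$ is a uniform equivalence.
Take the union of both sides with $\Sigma([\beta,1])$ and let $\beta\to1$. Lemma
\ref{formal}(1) and (3) show that $\Sigma([1,1])\subseteq\Sigma([\alpha,1])$ is a
uniform equivalence.

Doing this for each $m$, we find that $T(\eta,1)_1\subseteq T(\eta,\rho)_1$ is a
uniform equivalence for all $\eta\le\eta_0$ and $\rho\ge\rho_0$. Step 3 and the
two out of three property complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ncthm}]
The sheaf $R^q(\fZ)$ is associated with the presheaf
$$
W\longmapsto M^q(W):=
H^q\big(P\cap\tube{\ol X},\ j^\dg E\otimes\Omega^\bullet_{P/W}\big)
$$
on principal affinoids.

\emph{Finiteness.} The space $P\cap\tube{\ol X}$ is the increasing union of the
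domains $\{\ell_0\le\eta\}$. Let $G^q(\eta)$ be the cohomology of the same complex
on $\{\ell_0\le\eta\}$. By Convention (2), for $\eta<\eta'$ there are restriction
maps
$$
H^q_\dg(T(\eta',1)_1)\lra G^q(\eta')\lra H^q_\dg(T(\eta,1)_1)\lra G^q(\eta).
$$
By Proposition \ref{radii}, the tower $G^q(\eta)$ is pro-isomorphic to a constant
one. So its $\varprojlim^1$ vanishes, and $M^q(W)=H^q_\dg(T(\eta,1)_1)$ for any
$\eta\in(\delta,1)$. By \eqref{relcpt} and Proposition \ref{radii}, we may apply
Proposition \ref{criterion} to five domains $T(\eta,\rho)$ with $\eta$ increasing
and $\rho$ decreasing from $1$. Hence $M^q(W)$ is a finite $A^\dg$-module.

\emph{Derived base change.} Relax the standard covering of $T(\eta,1)$ and
restrict it to $W_\lam$. Let $C(W)$ be the inductive limit of the alternating
\v Cech--de Rham complexes, as the relaxation tends to zero and $\lam\to1$. It is
a bounded complex with cohomology $M^q(W)$. Its terms are flat over $A^\dg$,
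because $P$ is flat over $W$ and $E$ is locally free.

Let $u:\fZ'\to\fZ$ be a morphism of affine triples, and $W'=\Sp A'$ a principal
affinoid mapping into $W$. Use the pulled back equations and a common $\eta$ over
$W'$. We claim that
\begin{equation}\label{bc}
C(W)\otimes_{A^\dg}A'^{\dg}\lra C(W')
\end{equation}
is a quasi-isomorphism. Each maximal ideal of $A'^\dg$ comes from a rigid point
$w'\in W'_1$. Indeed, finitely many functions without a common zero on $W'_1$
have none on some $W'_\lam$ with $\lam<1$, so they generate the unit ideal. Modulo
the ideal of $w'$, both sides of \eqref{bc} become the same complex formed on the
fiber $\PP^d_{w'}$, because the residue field of $w'$ is finite over $K$. So the
cone of \eqref{bc} is acyclic modulo every maximal ideal. It is a bounded complex
of flat modules, and its cohomology is finitely generated by the finiteness
already proved for $W$ and $W'$. Nakayama's lemma, applied to its highest nonzero
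cohomology, shows that it is acyclic.

\emph{Conclusion.} By \eqref{bc}, we have $M^q(W)\otimes A'^\dg=M^q(W')$ in two
cases: if $W'\to W$ is flat, or if all the $M^i(W)$ are flat over $A^\dg$. The
first case, for subdomains of $W$, gives
$R^q(\fZ)|_W=M^q(W)\otimes_{A^\dg}j^\dg\cO$. So $R^q(\fZ)$ is coherent, and it
commutes with flat base change.

The theorem is local on $\ol Y$ and on the triples. So we may assume that $\ol Y$
is closed in some $\Af^s_k$, and we put $\fY=(Y,\ol Y,\fAf^s_V)$. Base change
along the flat projections from $(\fAf^s)^2$ and $(\fAf^s)^3$ gives each
$R^i(\fY)$ a Taylor isomorphism satisfying the cocycle condition. So each
$R^i(\fY)$ is locally free, and by the second case base change holds along every
morphism to $\fY$. Any affine triple $\fZ$ over $(Y,\ol Y)$ maps to $\fY$. Base
change for $\fZ'\to\fZ$ then follows from base change for $\fZ\to\fY$ and for the
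composite $\fZ'\to\fY$.
\end{proof}

\begin{rem}
The log extension $\ol\cE$ was used only in Step 4. When $X=X^c$, Theorem
\ref{ncthm} therefore holds for every overconvergent isocrystal $\cE$. This is
Berthelot's conjecture with coefficients for projective $\ol X\to\ol Y$; for the
proper case see \cite{Q}.
\end{rem}

\section{Alteration of the generic fiber}

In this section $\ol Y$ is a closed subscheme of $\Af^n_k$, and
$f:(X,\ol X)\to(Y,\ol Y)$ is a morphism with $\ol X\to\ol Y$ proper. We resolve
$f$ by good pairs after a purely inseparable base change, and we show that this
base change is harmless.

Let $\ol Y_m$ be the reduced inverse image of $\ol Y$ under the $k$-endomorphism
of $\Af^n_k$ raising the coordinates to the power $p^m$. For an open
$U\subseteq Y$, let $U_m\subseteq\ol Y_m$ be its inverse image. The projective
limit of the $U_m$, over all $m$ and all dense $U$, is $\Spec L$. Here $L$ is the
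product of the perfect closures of the residue fields at the generic points of
$Y$.

\begin{prop}\label{hyper}
Let $\varphi:(X',\ol X')\to(X,\ol X)$ be a proper covering with $(X',\ol X')$ as
in Section 1, and let $s_0\ge0$. There are a dense open $U\subseteq Y$, an integer
$m$ and a proper hypercovering $(X^{(\bullet)},\ol X^{(\bullet)})$ of
$(X\times_YU_m,\ol X\times_{\ol Y}\ol Y_m)$ with the following property. For
$s\le s_0$, the map from $(X^{(s)},\ol X^{(s)})$ to $(X,\ol X)$ has a lift to
$(X',\ol X')$ which makes it a good pair over $(U_m,\ol Y_m)$.
\end{prop}

\begin{proof}
Suppose that $U$ and $m$ are given. Let $\ol M$ be proper over
$\ol X\times_{\ol Y}\ol Y_m$, and let $M\subseteq\ol M$ be the inverse image of
$X\times_YU_m$. We claim that, after shrinking $U$ and increasing $m$, the pair
$(M,\ol M)$ has a proper covering by a good pair whose $\phi$ lifts its map to
$(X,\ol X)$.

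Replacing $\ol M$ by $\ol M\times_{\ol X}\ol X'$ and applying Chow's lemma, we may
assume that $\ol M$ maps to $\ol X'$ and is projective over $\ol Y_m$. Apply (C)
to the reduced irreducible components of $\ol M_L$ that meet $M_L$. We get a
smooth projective $L$-scheme $G^c_L$ over $\ol M_L$ in which the inverse image of
$M_L$ is the complement of a simple normal crossing divisor and surjects onto
$M_L$. Embed $G^c_L$ in some $\PP^e\times\ol M_L$. After shrinking $U$ and
increasing $m$, it spreads out to a closed subscheme
$G^c\subseteq\PP^e\times\ol M_{U_m}$ with the same properties relative to $U_m$. We
may also assume that $U_m$ is smooth over $k$.

Let $\ol G$ be the closure of $G^c$ in $\PP^e\times\ol M$, and $G$ the inverse
image of $M$. Then $(G,\ol G)\to(M,\ol M)$ is a proper covering, and (1) and (2)
of Definition \ref{good} hold. Condition (3) holds because the local rings of
$G^c$ are regular, hence factorial, and the pull-back of an equation of $D'$ is
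invertible on $G$. This proves the claim.

Now use the standard inductive construction of a split hypercovering
(\cite[\S5.1]{SD}). The term of degree $s$ is the disjoint union of a chosen
proper covering of the degree $s$ term of the $(s-1)$-coskeleton and of copies of
the coverings chosen earlier. The claim provides these coverings for $s\le s_0$.
Changing $U$ and $m$ does not spoil the earlier steps, since good pairs and proper
coverings are stable under base change. Above degree $s_0$, take the coskeleton.
\end{proof}

\begin{lem}\label{insep}
If every $R^q$ is an isocrystal on $(U_m,\ol Y_m)$, then every $R^q$ is an
isocrystal on $(U,\ol Y)$.
\end{lem}

\begin{proof}
Let $\fZ$ be an affine triple over $(U,\ol Y)$. Lift the coordinates of $\ol Y$ to
$y_1,\dots,y_n\in\cO(\cZ)$, and let $\tau:\cZ_m\to\cZ$ be defined by the finite
free algebra $\cB=\cO(\cZ)[w_1,\dots,w_n]/(w_i^{p^m}-y_i)$. With the reduced
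inverse images of $Z$ and $\ol Z$, this gives a triple $\fZ_m$ over
$(U_m,\ol Y_m)$.

Compute rigid cohomology over $\cZ_m$ by pulling back the embeddings used over
$\cZ$. The tubes pull back, and $\tau_*$ takes each de Rham complex to the
original one tensored with $\cB$. Coherent $j^\dg\cO$-modules are acyclic for the
finite map $\tau$, as one sees on principal affinoids. This applies both to the
terms of the de Rham complexes and, by hypothesis, to the $R^q(\fZ_m)$. Therefore
$$
\tau_*R^q(\fZ_m)=R^q(\fZ)\otimes_{\cO(\cZ)}\cB .
$$
So $R^q(\fZ)$ is a direct summand of a coherent module, and is coherent. Given
$u:\fZ'\to\fZ$ with $\fZ'$ affine, form $\fZ'_m$ using the $u^*y_i$. The base
change map for $u$, tensored with $\cB$, is the direct image of the one for
$\fZ'_m\to\fZ_m$. Hence it is bijective.
\end{proof}

\section{Generic overconvergence and Frobenius structure}

We now assemble the proof. To find one open set for all $q$ we need a bound on the
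cohomological degree.

\begin{lem}\label{bound}
Let $f:(X,\ol X)\to(Y,\ol Y)$ be a morphism of pairs with $\ol Y$ affine. There is
an integer $q_0$ such that $R^q(\fZ)=0$ for all $q>q_0$, all $\fZ$ and all $\cE$.
\end{lem}

\begin{proof}
By the \v Cech spectral sequence of a finite affine covering of $\ol X$, we may
assume that $\ol X$ is closed in $\Af^d_{\ol Y}$. Let $X$ be a union of $r$
principal open subsets of $\ol X$. Over a principal affinoid $W$, the tube of
$\ol X\times_{\ol Y}\ol Z$ in $\fAf^d_{\cZ}$ is an increasing union of affinoids.
In each of them, the tube of $X\times_YZ$ has a cofinal system of neighborhoods
that are unions of $r$ affinoids. So the overconvergent de Rham complex has no
cohomology there in degrees above $d+r-1$. Allowing for $\varprojlim^1$, we can
take $q_0=d+r$.
\end{proof}

\begin{thm}\label{mainthm}
Let $f:(X,\ol X)\to(Y,\ol Y)$ be a morphism of pairs with $\ol X\to\ol Y$ proper.
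Let $\varphi:(X',\ol X')\to(X,\ol X)$ be a proper covering with $\ol X'$ smooth
and $\ol X'\setminus X'$ a simple normal crossing divisor. There is a dense open
$U\subseteq Y$, depending only on $f$ and $\varphi$, such that $R^q$ is an
isocrystal on $(U,\ol Y)$ for every $\varphi$-semistable $\cE$ and every $q$.
\end{thm}

\begin{proof}
The property of being an isocrystal is local on $\ol Y$. If the theorem holds with
open sets $U^\alpha$ over the members $\ol Y^\alpha$ of a finite open covering,
then it holds for the complement in $Y$ of the closures of the sets
$(Y\cap\ol Y^\alpha)\setminus U^\alpha$. So we may assume that $\ol Y$ is affine.

Take $q_0$ as in Lemma \ref{bound}, and apply Proposition \ref{hyper} with
$s_0=q_0+1$. For triples $\fZ$ over $(U_m,\ol Y_m)$, (B) gives a functorial
spectral sequence $E_1^{s,t}(\fZ)\Rightarrow R^{s+t}(\fZ)$. By Theorem
\ref{ncthm}, $E_1^{s,t}$ is an isocrystal on $(U_m,\ol Y_m)$ for $s\le q_0+1$.

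Realization is exact. So kernels, images and cokernels of morphisms of
isocrystals, formed triple by triple, are isocrystals. The same holds for
extensions, by the five lemma. Let $B_r^{s,t}\subseteq Z_r^{s,t}\subseteq
E_1^{s,t}$ be the boundaries and cycles of the spectral sequence. The map
$$
d_r:Z_r^{s,t}\lra E_1^{s+r,t-r+1}/B_r^{s+r,t-r+1}
$$
has kernel $Z_{r+1}^{s,t}$ and image $B_{r+1}^{s+r,t-r+1}/B_r^{s+r,t-r+1}$. By
induction on $r$, $Z_r^{s,t}$ is an isocrystal for $s+t\le q_0$, and so is
$B_r^{s,t}$ for $s+t\le q_0+1$. Hence $R^q$ is an isocrystal on $(U_m,\ol Y_m)$ for
$q\le q_0$, and it is zero for $q>q_0$. Lemma \ref{insep} finishes the proof.
\end{proof}

Let $\cF$ be the overconvergent isocrystal $\fZ\mapsto R^q(\fZ)$. By construction
its Taylor isomorphisms are those displayed in Conjecture \ref{conj}. It is the
only isocrystal with this description on all smooth triples, since such triples
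exist locally on $\ol Y$.

\begin{cor}\label{constr}
In the situation of Theorem \ref{mainthm}, there is a finite partition
$Y=\coprod_{i\geq 0} Y^i$ into locally closed subsets, with
$\coprod_{j\ge i}Y^j$ the closure of $Y^i$ in $Y$, such that for every
$\varphi$-semistable $\cE$ each $R^q$ is an isocrystal on each $(Y^i,\ol Y^i)$.
Here $\ol Y^i$ is the closure of $Y^i$ in $\ol Y$.
\end{cor}

\begin{proof}
Take $Y^0=U$, pull $f$ back to $Y\setminus U$ and its closure, and use noetherian
induction. The resulting partition is independent of $\cE$, because the proofs of
Proposition \ref{hyper} and Theorem \ref{mainthm} apply verbatim to any base
change of $f$ with the same $(X',\ol X')$: the covering $\varphi$ enters them only
through the fiber product $\ol M\times_{\ol X}\ol X'$.
\end{proof}

\begin{cor}\label{frob}
Let $f$ be as in Theorem \ref{mainthm} and let $\cE$ be an overconvergent
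$F$-isocrystal on $(X,\ol X)/K$. Then the conclusions of Theorem \ref{mainthm} and
Corollary \ref{constr} hold for $\cE$, and the Frobenius structure of $\cE$ induces
one on each of the resulting isocrystals. In particular, Theorem \ref{mainthm0}
holds.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{ssr}. For the second, let
$\mathsf Y$ be the pair $(U,\ol Y)$ or $(Y^i,\ol Y^i)$. Let $\mathsf X$ be the base
change of $(X,\ol X)$ to $\mathsf Y$, and $\cF$ the isocrystal $R^q$ on
$\mathsf Y$.

Since $k$ is perfect, $\sigma$ is an automorphism of $V$. By transport of
structure, $\cF^\sigma$ is the $q$-th cohomology of $\cE^\sigma$ for
$\mathsf X^\sigma\to\mathsf Y^\sigma$. This holds on all triples. So the pull-back
$F^*\cF$ of $\cF^\sigma$ along $\mathsf Y\to\mathsf Y^\sigma$ is the $q$-th
cohomology of the pull-back of $\cE^\sigma$ to
$\mathsf X^\sigma\times_{\mathsf Y^\sigma}\mathsf Y$. The relative Frobenius
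$\mathsf X\to\mathsf X^\sigma\times_{\mathsf Y^\sigma}\mathsf Y$ is a proper
covering and a universal homeomorphism. Its \v Cech nerve is therefore constant up
to nilpotents, after any base change, and by (B) it induces isomorphisms on
relative rigid cohomology. Thus $F^*\cF$ is the $q$-th cohomology of $F^*\cE$, and
$F^*\cE\cong\cE$ induces $F^*\cF\cong\cF$.
\end{proof}

\begin{rem}
In \cite[5.1]{Sh3}, $\cF$ is characterized by fewer triples, and we check that this
form of uniqueness also holds. Choose a proper surjection $\ol Y^{(0)}\to\ol Y$
with $\ol Y^{(0)}$ smooth and quasi-projective, and take the auxiliary divisor of
\cite[5.1]{Sh3} to be empty. The triples in question are those with $\ol Z$ and
$\cZ$ smooth for which $\ol Z\to\ol Y$ factors through $\ol Y^{(0)}$. As in
Conjecture \ref{conj}, functoriality refers to morphisms of triples over
$(U,\ol Y)$.

Extend $\ol Y^{(0)}$ to a proper hypercovering with $\ol Y^{(1)}$ smooth and
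quasi-projective. Embed $\ol Y^{(0)}$ and $\ol Y^{(1)}$ in smooth formal schemes
$\cY$ and $\cY'$. Then embed $\ol Y^{(1)}$ in $\cY'\times\cY\times\cY$, so that both
face maps lift. Two isocrystals with the required description on these triples are
isomorphic over $\ol Y^{(0)}$, compatibly with both face maps. The isomorphism
descends to $(U,\ol Y)$ by (B) in degree $0$, applied to the internal Hom over the
base $\mathrm{Spf}\,V$.
\end{rem}

Finally, we show that the dependence of $U$ on the coefficients cannot be removed.

\begin{exam}\label{example}
Let $Y=\ol Y=\Spec k[y]$, $X=\Spec k[x,y]$ and $\ol X=\PP^1_Y$. Given a dense open
$U\subseteq Y$, choose a nonzero $b\in k[y]$ with a zero in $U$. Let $\cE$ be the
direct image of the constant $F$-isocrystal under the finite \'etale covering
$w^p-w=b(y)x$ of $X$. Over a closed point of $Y$, this covering is one affine line
if $b\ne0$ there, and $p$ disjoint affine lines if $b=0$. So the $H^0$ of the
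fibers has dimension $1$ or $p$ accordingly. The closed points of any proper
covering of $U$, lifted to unramified extensions of $V$, are among the triples
allowed in \cite[5.1]{Sh3}. An isocrystal $\cF$ as required there for $q=0$ would
thus have non-constant rank on the connected scheme $U$, which is impossible.
\end{exam}

\end{document}
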